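\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title{Connecting ratios can be exponential in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

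\begin{document}

\begin{abstract}
Let $g_p(X)$ be the least genus of a curve through $p$ general points of a smooth projective $n$-fold $X$. Chen, Lazarsfeld and Moretti showed that $\liminf g_p(X)/p \geq n-1$ when $\kappa(X) \geq 0$, and asked what the possibilities for this ratio are. We prove that it is at least $2^n-n-1-o(1)$ when the canonical class is very positive, as for hypersurfaces of large degree. Every order of magnitude between $n-1$ and $2^n$ occurs, and the ratio never exceeds $(n-1)\,n!/2$.
\end{abstract}

\maketitle

\section{Introduction}
We work over the complex numbers.

On a rationally connected variety, any finite set of points lies on a rational curve. On a variety of non-negative Kodaira dimension, the genus of a curve through $p$ general points must grow with $p$. To measure this growth, let $X$ be a smooth projective variety of dimension $n \geq 2$. Let $\cC \to S$ be a family of smooth projective connected curves over a smooth irreducible variety, with a morphism $\cC \to X$ that maps the general curve birationally onto its image. The family is \emph{$p$-connecting} if the $p$-fold fiber product $\cC^p_S$ dominates $X^p$. The \emph{$p$-connecting genus} $g_p(X)$ is the least genus of such a family \cite{CLM26}. We call
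\[
    \rho(X) := \liminf_{p \to \infty} \frac{g_p(X)}{p}
\]
the \emph{connecting ratio} of $X$. It is a birational invariant.

Suppose that $\kappa(X) \geq 0$. Arapura and Archava proved that $\rho(X) \geq 1$ \cite{AA03}. Chen, Lazarsfeld and Moretti improved this to $\rho(X) \geq n-1$, with equality for surfaces and for Calabi--Yau double covers of $\PP^n$ \cite[\S 1]{CLM26}. They expected that equality does not hold in general, and posed the problem of understanding the possible values of the ratio \cite[Problem 1.8]{CLM26}.

We show that the ratio can be exponentially larger than $n-1$. The reason is an inequality that holds for all curves in projective space. Call points $x_1, \ldots, x_p \in \CC^n \subset \PP^n$ \emph{independent} if their $np$ coordinates are algebraically independent over $\QQ$. Very general points are independent.

\begin{thm}[Theorem \ref{projective}]
    Let $C$ be a smooth projective curve of genus $g$, and let $f : C \to \PP^n$ be a non-constant morphism of degree $d$. If $f(C)$ contains $p$ independent points, then
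    \[
        g + 2^{n+3} d \geq (2^n - n - 1)\, p.
    \]
\end{thm}

No assumption is made on the singularities of $f(C)$, on the moduli of $C$, or on obstructions to deforming $f$. The term in $d$ cannot be dropped, because of rational curves. On a variety with very positive canonical class this term becomes negligible, and we obtain the main result. Recall that the \emph{Seshadri constant} of a nef divisor $L$ at a point $x$ is the largest $\eps \geq 0$ such that $\pi^*L - \eps E_x$ is nef, where $\pi$ is the blow-up of $x$ and $E_x$ is its exceptional divisor.

\begin{thm}[Theorem \ref{seshadri}]
    Let $X$ be a smooth projective variety of dimension $n \geq 2$ with $K_X$ nef, and let $\eps$ be the Seshadri constant of $K_X$ at some point. Then for every $p \geq 2$,
    \[
        g_p(X) \geq \left( n - 1 + \frac{(2^n - 2n)\,\eps}{\eps + 2^{n+4}} \right)(p-1).
    \]
\end{thm}

The coefficient of $p-1$ tends to $2^n-n-1$ as $\eps \to \infty$. In the other direction, a direct count of complete intersections bounds $\rho(X)$ in terms of $n$ alone. Together these results give the following picture of the possible ratios.

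\begin{cor}[Corollary \ref{range}]
    Let $n \geq 3$.
    \begin{enumerate}
        \item Every smooth projective $n$-fold has $\rho(X) \leq (n-1)\,n!/2$.
        \item A smooth hypersurface $X \subset \PP^{n+1}$ of degree $\delta \geq n+2$ has
        \[
            \rho(X) \geq 2^n - n - 1 - \frac{4^{n+2}}{\delta}.
        \]
        \item For every real number $\tau$ with $n-1 \leq \tau \leq 2^n$, there is a smooth projective $n$-fold with $\kappa(X) \geq 0$ and $\tau/68 \leq \rho(X) \leq \tau$.
    \end{enumerate}
\end{cor}

Thus the supremum of the connecting ratios of $n$-folds lies between $2^n-n-1$ and $(n-1)\,n!/2$. We do not determine this supremum, nor the exact set of ratios.

We prove Theorem \ref{projective} by induction on $n$. Stretching the points in one direction breaks the curve into ``floors'', which are curves in $\PP^{n-1}$. This degeneration is borrowed from the floor diagrams of Brugall\'e and Mikhalkin \cite{BM07}, but we use it without any transversality or expected dimension hypothesis. Up to an error linear in $d$, each point lies on two floors, which doubles the bound. Each point also forces $n-1$ loops in the dual graph. To count the loops we use Weil reciprocity and a weighted form of an argument of Voisin \cite{V18}. Theorem \ref{seshadri} then follows by letting the points collide in $X$.

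\section{Proofs}

Unless stated otherwise, curves are smooth, projective and connected. The degree of a morphism $f$ from a curve to a projective space is $\deg f^*\cO(1)$.

We begin with linear algebra. When all weights equal $1$, the next lemma underlies Voisin's bound for the dimension of rational equivalence orbits of zero-cycles on abelian varieties \cite{V18}. We adapt her proof to arbitrary positive weights.

\begin{lem}
    \label{linear}
    Let $k, e \geq 1$ and let $w_1, \ldots, w_e$ be positive integers. Denote the coordinates on $(\CC^e)^k$ by $\xi_{i,q}$, where $1 \leq i \leq k$ and $1 \leq q \leq e$. Let $W \subseteq (\CC^e)^k$ be a linear subspace on which all the alternating forms
    \[
        \sum_{q=1}^{e} w_q\, \xi_{i_1,q} \wedge \cdots \wedge \xi_{i_l,q},
        \qquad l \geq 1, \quad 1 \leq i_1 < \cdots < i_l \leq k,
    \]
    vanish. Then $\dim W \leq e$.
\end{lem}

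\begin{proof}
    The torus $(\CC^*)^k$ acts by scaling the $k$ factors, and it multiplies each of these forms by a character. The subspaces of dimension $\dim W$ satisfying the hypothesis therefore form a closed invariant subset of the Grassmannian. This subset contains a fixed point. So we may assume that $W = A_1 \oplus \cdots \oplus A_k$ with $A_i \subseteq \CC^e$.

    Regard $\CC^e$ as an algebra under coordinatewise multiplication, and put $\lambda(a) = \sum_q w_q a_q$. The hypothesis gives $\lambda(a_{i_1} \cdots a_{i_l}) = 0$ for distinct indices $i_1, \ldots, i_l$ and elements $a_i \in A_i$. Expanding the product, we get
    \begin{equation}
        \label{product}
        \lambda(u_1 \cdots u_k) = \lambda(1) \qquad \text{for all } u_i \in 1 + A_i.
    \end{equation}

    Suppose that $\dim W > e$. The multiplication map $\prod_i (1 + A_i) \to \CC^e$ has a non-empty fiber over $1$, which must then have positive dimension. Let $B$ be the normalization of an irreducible affine curve in this fiber. We obtain morphisms $u_i : B \to 1 + A_i$, not all constant, with $u_1 \cdots u_k = 1$. In particular their coordinates $u_{i,q}$ are invertible functions on $B$. For $b, b' \in B$, equation \eqref{product} gives
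    \[
        \sum_q w_q \frac{u_{i,q}(b)}{u_{i,q}(b')}
        = \lambda\Big( u_i(b) \prod_{j \neq i} u_j(b') \Big) = \lambda(1).
    \]
    Differentiate once in $b$ and once in $b'$, and then set $b = b'$. This shows that the quadratic differential $\sum_q w_q (\dlog u_{i,q})^2$ is zero. At any point $c$ of the smooth completion of $B$, the coefficient of its double pole is $\sum_q w_q (\ord_c u_{i,q})^2$. The weights are positive, so no $u_{i,q}$ has a zero or a pole. Hence all the $u_i$ are constant, a contradiction.
\end{proof}

We use this to show that, once the poles of a function on a curve in $\PP^k$ are fixed, each of its zeros contributes at most one parameter rather than $k$. The zeros are counted without multiplicity, and the error depends only on the degree of the curve. We write $T = (\CC^*)^k \subset \PP^k$ for the complement of the coordinate hyperplanes.

\begin{lem}
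    \label{zeros}
    Let $\Gamma$ be a curve, let $y : \Gamma \to \PP^k$ be a morphism of degree $d \geq 1$ whose image meets $T$, and let $\varphi$ be a non-zero rational function on $\Gamma$. There is a set $\Lambda \subset \CC$ with at most $(k+1)^2 d$ elements and with the following property.

    Let $F \subseteq \CC$ be a subfield containing $\Lambda$, and let $Z \subset y^{-1}(T)$ be a set of zeros of $\varphi$. Assume that $y(q) \in F^k$ for every zero or pole $q$ of $\varphi$ in $y^{-1}(T) \setminus Z$. Then the coordinates of the points of $y(Z)$ generate an extension of $F$ of transcendence degree at most $|Z|$.
\end{lem}

\begin{proof}
    Write $y = [1 : y_1 : \cdots : y_k]$, where the $y_i$ are non-zero rational functions. At most $(k+1)d$ points of $\Gamma$ lie outside $y^{-1}(T)$. Choose a local parameter at each of them. Let $\Lambda$ consist of the leading coefficients of $\varphi, y_1, \ldots, y_k$ at these points.

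    We use Weil reciprocity for Milnor $K$-theory \cite[\S\S 7.1, 7.4]{GS06}. For each $q \in \Gamma$ there is a residue homomorphism
    $\partial_q : K^M_{l+1}(\CC(\Gamma)) \to K^M_l(\CC)$.
    If $\pi$ is a local parameter at $q$ and the $u_j$ are units at $q$, then
    \[
        \partial_q \{\pi, u_1, \ldots, u_l\} = \{u_1(q), \ldots, u_l(q)\},
        \qquad
        \partial_q \{u_0, u_1, \ldots, u_l\} = 0.
    \]
    The reciprocity law states that $\sum_{q \in \Gamma} \partial_q \alpha = 0$ for every $\alpha$.

    Take $\alpha = \{\varphi, y_{i_1}, \ldots, y_{i_l}\}$ with $l \geq 1$. If $y(q) \in T$, then
    \[
        \partial_q \alpha = \ord_q(\varphi)\, \{y_{i_1}(q), \ldots, y_{i_l}(q)\}.
    \]
    If $y(q) \notin T$, expand $\alpha$ by multilinearity, using $\{\pi,\pi\} = \{\pi,-1\}$. Then $\partial_q \alpha$ is a combination of symbols with entries in $\Lambda \cup \{-1\} \subset F$. Now apply the homomorphism
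    \[
        K^M_l(\CC) \to \Omega^l_{\CC/F}, \qquad
        \{c_1, \ldots, c_l\} \mapsto \dlog c_1 \wedge \cdots \wedge \dlog c_l.
    \]
    It kills the symbols with entries in $F$. Only the points of $Z$ remain, and
    \begin{equation}
        \label{trace}
        \sum_{q \in Z} \ord_q(\varphi)\,
        \dlog y_{i_1}(q) \wedge \cdots \wedge \dlog y_{i_l}(q) = 0
        \quad \text{in } \Omega^l_{\CC/F}.
    \end{equation}

    We may assume that $Z$ is non-empty. Let $W$ be the image of the $\CC$-linear map
    \[
        \Der_F(\CC,\CC) \to (\CC^Z)^k, \qquad
        \theta \mapsto \left( \frac{\theta(y_i(q))}{y_i(q)} \right)_{i,q}.
    \]
    Its dimension is that of the span of the elements $\dlog y_i(q)$ in $\Omega^1_{\CC/F}$. In characteristic zero, this is the transcendence degree we want to bound. By \eqref{trace}, the subspace $W$ satisfies the hypothesis of Lemma \ref{linear} with the positive weights $\ord_q(\varphi)$. Hence $\dim W \leq |Z|$.
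\end{proof}

\begin{remark}
    \label{semistable}
    We will use semistable reduction in the following form. Let $\KK = \bigcup_N \CC((t^{1/N}))$ be the algebraic closure of $\CC((t))$, and let $\cX$ be a projective scheme over $\CC[[t]]$. Suppose we are given a curve $C$ over $\KK$, a non-constant morphism $C \to \cX_{\KK}$, and finitely many points of $C$. Then for a suitable $s = t^{1/N}$, the curve has a regular flat projective model $\cC$ over $\CC[[s]]$ such that:
    \begin{enumerate}
        \item the special fiber $C_0$ is connected, reduced and nodal, with smooth components;
        \item the morphism extends to a morphism $\cC \to \cX$ over $\CC[[t]]$;
        \item the given points extend to sections, which meet $C_0$ at smooth points.
    \end{enumerate}
    This follows from the properness of the space of stable maps \cite[\S 4.2]{FP97}, by making a further base change and taking the minimal resolution of the total space.
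\end{remark}

With these tools in hand, we can prove the inequality in projective space.

\begin{thm}
    \label{projective}
    Let $C$ be a curve of genus $g$, and let $f : C \to \PP^n$ be a non-constant morphism of degree $d$. If $f(C)$ contains $p$ independent points, then
    \[
        g + 2^{n+3} d \geq (2^n - n - 1)\, p.
    \]
\end{thm}

\begin{proof}
    Put $a_n = 2^n - n - 1$, so that $a_1 = 0$ and $a_n = 2a_{n-1} + (n-1)$. We argue by induction on $n$, the case $n = 1$ being trivial. Let $n \geq 2$ and $k = n-1$. The inequality is clear if $p \leq 3d$, so assume that $p > 3d$.

    Write the independent points as $x_i = (\eta_i, \zeta_i) \in T \times \CC^*$, and choose $q_i \in C$ with $f(q_i) = x_i$. The affine coordinates of $f$ are non-constant rational functions on $C$. The first $k$ of them define a morphism $y : C \to \PP^k$, and we call the last one $z$. Both $y$ and $z$ have degree at most $d$.

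    \medskip
    \emph{Step 1: stretching the points.}
    The data $(C, f, q_1, \ldots, q_p)$ are defined over a finitely generated subfield $K \subset \CC$. The coordinates of the points $(\eta_i, t^i \zeta_i) \in \KK^n$ are algebraically independent over $\QQ$, as one sees by setting $t = 1$. Since $\KK$ is algebraically closed and of infinite transcendence degree over $\QQ$, there is an embedding $K \to \KK$ that sends $(\eta_i, \zeta_i)$ to $(\eta_i, t^i\zeta_i)$ for every $i$. Base change along this embedding preserves the genus and the degrees. We obtain a curve over $\KK$ on which
    \[
        y(q_i) = \eta_i, \qquad z(q_i) = t^i \zeta_i.
    \]
    Apply Remark \ref{semistable} to the morphism $y$, the points $q_i$, and the zeros and poles of $z$. This gives a model $\cC$ over $\CC[[s]]$, with $t = s^N$, and a morphism $y : \cC \to \PP^k$.

    Let $G$ be the dual graph of the special fiber $C_0$. For a vertex $v$, let $C_v$ be the corresponding component and let $g_v$ be its genus. We call $v$ a \emph{floor} if $y$ is non-constant on $C_v$, and we then write $d_v$ for the degree of $y|_{C_v}$. By flatness,
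    \begin{equation}
        \label{flat}
        1 \leq \sum_{v \text{ floor}} d_v \leq d,
        \qquad
        g \geq b_1(G) + \sum_{v \text{ floor}} g_v.
    \end{equation}
    In particular, the number of floors is between $1$ and $d$.

    On $\cC$ we have $\dv(z) = \sum_v h(v)\, C_v + H$, where $H$ is a combination of at most $2d$ sections. We call $h(v)$ the \emph{height} of $v$. The set
    \[
        \Sigma := y(C_0 \cap \Supp H) \subset \PP^k
    \]
    has at most $2d$ elements. Since $\dv(s) = \sum_v C_v$, the function $s^{-h(v)}z$ restricts to a non-zero rational function $\varphi_v$ on $C_v$. At a node $q$ joining $C_v$ to $C_{v'}$, we have
    \begin{equation}
        \label{slope}
        \ord_q \varphi_v = h(v') - h(v).
    \end{equation}
    All other zeros and poles of $\varphi_v$ lie on $\Supp H$, and so map to $\Sigma$.

    \medskip
    \emph{Step 2: following a node to the floors.} We claim the following.
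    \begin{quote}
        $(*)$ Let $q$ be a node joining $C_v$ to $C_{v'}$, with $h(v') < h(v)$ and $\eta := y(q) \notin \Sigma$. Then there is a floor $u$ with $h(u) \leq h(v')$ such that $\varphi_u$ has a zero mapping to $\eta$. There is also a floor of height at least $h(v)$ whose image contains $\eta$.
    \end{quote}
    By \eqref{slope}, the point $q$ is a zero of $\varphi_{v'}$. If $v'$ is a floor, take $u = v'$. Otherwise $y(C_{v'}) = \eta$. The function $\varphi_{v'}$ must have a pole, and since $\eta \notin \Sigma$, this pole is a node leading to a component of smaller height. Repeat the argument with that node. The heights strictly decrease, so the process ends at a floor. The second assertion follows in the same way, with zeros and poles exchanged.

    \medskip
    \emph{Step 3: most points lie on two floors.}
    Call an index $i$ \emph{good} if $\eta_i \notin \Sigma$ and no floor has height $iN$. The points $\eta_i$ are distinct, and so are the integers $iN$. Hence the number $p'$ of good indices satisfies
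    \begin{equation}
        \label{good}
        p' \geq p - 3d.
    \end{equation}

    Let $i$ be good, and let $C_v$ be the component met by the section $q_i$. The point of intersection is a smooth point of $C_0$ and maps to $\eta_i \notin \Sigma$. So $s^{-h(v)}z$ is a unit there. As $z(q_i) = s^{iN}\zeta_i$, it follows that $h(v) = iN$.

    Take the union of the components of height $iN$, and let $D$ be its connected component containing $C_v$. There is no floor in $D$, so $y(D) = \eta_i$ and $D \neq C_0$. Thus some component $C_w$ of $D$ meets a component of different height. By \eqref{slope}, the function $\varphi_w$ is non-constant, so it has a zero and a pole. Both are nodes, because $\eta_i \notin \Sigma$. Applying $(*)$ to these two nodes, we find:
    \begin{quote}
        $(**)$ For every good $i$, there is a floor $u$ of height less than $iN$ such that $\varphi_u$ has a zero mapping to $\eta_i$. There is also a floor of height greater than $iN$ whose image contains $\eta_i$.
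    \end{quote}

    For a floor $v$, let $p_v$ be the number of good $i$ with $\eta_i \in y(C_v)$. By $(**)$ we have $\sum p_v \geq 2p'$. The $\eta_i$ are independent points of $\PP^{n-1}$, so the inductive hypothesis gives $g_v + 2^{n+2} d_v \geq a_{n-1} p_v$. Therefore
    \begin{equation}
        \label{floors}
        \sum_{v \text{ floor}} g_v \geq 2a_{n-1}\, p' - 2^{n+2} d.
    \end{equation}

    \medskip
    \emph{Step 4: the floors carry many zeros.}
    Let $Z$ be the set of pairs $(v,q)$ such that $v$ is a floor, $q$ is a zero of $\varphi_v$, and $y(q) \in T \setminus \Sigma$. We show that
    \begin{equation}
        \label{many}
        |Z| \geq (n-1)\,p' - (n^2 + 2n - 2)\,d.
    \end{equation}

    List the floors whose image meets $T$ as $v_1, \ldots, v_r$, in order of non-decreasing height. Put $Z_j = \{q : (v_j,q) \in Z\}$. Let $\Lambda_j$ be the set given by Lemma \ref{zeros} for the curve $C_{v_j}$ and the function $\varphi_{v_j}$. Let $F_0 \subset \CC$ be the field generated by all the $\Lambda_j$ and by the coordinates of the points of $\Sigma \cap T$. Then
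    \[
        \trdeg_{\QQ} F_0 \leq n^2 d + 2(n-1)d.
    \]
    For $1 \leq j \leq r$, let $F_j$ be generated over $F_{j-1}$ by the coordinates of the points of $y(Z_j)$.

    Let $q \in C_{v_j} \setminus Z_j$ be a zero or pole of $\varphi_{v_j}$ with $y(q) \in T$. We check that $y(q)$ has coordinates in $F_{j-1}$. This is clear if $y(q) \in \Sigma$. Otherwise $q$ is a pole, hence a node leading to a component of smaller height. By $(*)$, some floor of height less than $h(v_j)$ carries a zero mapping to $y(q)$. The image of this floor meets $T$, so it is $v_l$ for some $l < j$. Thus $y(q) \in y(Z_l)$, as required.

    Lemma \ref{zeros} now gives $\trdeg_{F_{j-1}} F_j \leq |Z_j|$ for each $j$. Hence
    \[
        \trdeg_{\QQ} F_r \leq |Z| + (n^2 + 2n - 2)\,d.
    \]
    By $(**)$, the field $F_r$ contains the coordinates of $\eta_i$ for every good $i$. These are $(n-1)p'$ algebraically independent numbers, and \eqref{many} follows.

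    \medskip
    \emph{Step 5: zeros give loops.}
    For $(v,q) \in Z$, the point $q$ is a node, and $v$ is the lower end of the corresponding edge of $G$. So $Z$ determines $|Z|$ distinct edges. Let $G'$ be the graph obtained by deleting them.

    We claim that every connected component $G''$ of $G'$ contains a floor. Suppose that $G''$ does not. Then $y$ maps the corresponding connected subcurve to a single point $\eta$. Since $G$ is connected and contains a floor, at least one edge of $G$ leaves $G''$. Every such edge was deleted, so $\eta \notin \Sigma$. Moreover its lower end is a floor, so its end in $G''$ is the upper one. Now add the degrees of the divisors $\dv(\varphi_v)$ over the vertices $v$ of $G''$. Only nodes contribute. By \eqref{slope}, an edge with both ends in $G''$ contributes zero, and an edge leaving $G''$ contributes a negative number. This is impossible, since each of these divisors has degree zero.

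    Thus $G'$ has at most $d$ connected components. Comparing the Euler characteristics of $G$ and $G'$, we get
    \begin{equation}
        \label{loops}
        b_1(G) \geq |Z| - d.
    \end{equation}

    \medskip
    \emph{Step 6: conclusion.}
    Combine \eqref{flat}, \eqref{floors}, \eqref{many} and \eqref{loops}, and then use \eqref{good}:
    \begin{align*}
        g & \geq (2a_{n-1} + n - 1)\,p' - (2^{n+2} + n^2 + 2n - 1)\,d \\
          & \geq a_n p - (3a_n + 2^{n+2} + n^2 + 2n - 1)\,d \\
          & = a_n p - (7 \cdot 2^n + n^2 - n - 4)\,d.
    \end{align*}
    Since $n^2 - n - 4 \leq 2^n$, the theorem follows.
\end{proof}

To pass to other varieties, we need to bound the canonical degree of a connecting curve by its genus. For $\kappa(X) \geq 0$, the following inequality is \cite[Theorem 1.2]{CLM26}. We include a short proof, which uses Lou's method of bounding the sections of the normal sheaf through its Harder--Narasimhan filtration \cite{L24}.

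\begin{lem}
    \label{clifford}
    Let $X$ be a smooth projective variety of dimension $n \geq 2$ with $K_X$ nef. Let $f : C \to X$ be a member of a $p$-connecting family of genus $g$, with $p \geq 2$. Then
    \[
        2g - 2 \geq 2(n-1)(p-1) + \deg f^*K_X.
    \]
\end{lem}

\begin{proof}
    The degree of $f^*K_X$ is constant in the family, so we may take $f$ general. Let $N$ be the quotient of $f^*T_X/T_C$ by its torsion. It has rank $n-1$, and
    \[
        \deg N \leq 2g - 2 - \deg f^*K_X \leq 2g-2.
    \]
    By generic smoothness of $\cC^p_S \to X^p$, the evaluation map from $H^0(N)$ to the sum of the fibers of $N$ at $p$ general points is surjective. Hence $N$ is generically generated by its sections, and $h^0(N) \geq (n-1)p$. In particular $N$ is not trivial, so $\deg N > 0$ and $g \geq 2$.

    Generic generation implies that all Harder--Narasimhan factors of $N$ have non-negative degree. Their slopes therefore lie in $[0, 2g-2]$. A semistable bundle $A$ with slope in this interval satisfies $h^0(A) \leq \operatorname{rk} A + \frac12 \deg A$ by \cite[Theorem 2.1]{BGN97}. Summing over the factors gives $(n-1)p \leq n - 1 + \frac12 \deg N$, which proves the lemma.
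\end{proof}

\begin{thm}
    \label{seshadri}
    Let $X$ be a smooth projective variety of dimension $n \geq 2$ with $K_X$ nef, and let $\eps$ be the Seshadri constant of $K_X$ at a point $x \in X$. Then for every $p \geq 2$,
    \[
        g_p(X) \geq \left( n - 1 + \frac{(2^n - 2n)\,\eps}{\eps + 2^{n+4}} \right)(p-1).
    \]
\end{thm}

\begin{proof}
    Take a $p$-connecting family over a base $S$, of genus $g = g_p(X)$, and let $c$ be the degree of $K_X$ on its members. The image of the $p$-fold fiber product of the family contains a dense open set $U \subseteq X^p$.

    Let $\cX$ be the blow-up of $X \times \Spec \CC[[t]]$ at $(x,0)$. Its special fiber is the union of the blow-up $\widetilde{X}$ of $X$ at $x$ and the exceptional divisor $E \cong \PP^n$. Choose \'etale coordinates $u = (u_1, \ldots, u_n)$ centered at $x$. Then $u/t$ identifies $E \setminus \widetilde{X}$ with $\CC^n$. Fix independent points $x_1, \ldots, x_p \in \CC^n$. For $\psi_i \in \CC^n$, the arc $u = t x_i + t^2 \psi_i$ lifts to a section of $\cX$ through $x_i$. As the $\psi_i$ vary, the resulting arcs in $X^p$ sweep out a Zariski dense set. So for general $\psi_i$ they define a $\CC((t))$-point of $U$.

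    Consequently some member of the family, defined over $\KK$, passes through these $p$ sections. By Remark \ref{semistable}, it specializes to a morphism from a connected nodal curve $C_0$ of arithmetic genus $g$ to $\widetilde{X} \cup E$, whose image contains $x_1, \ldots, x_p$. Let $\Gamma_1, \ldots, \Gamma_r$ be the components of $C_0$ that map non-trivially into $E$, and let $m$ be the sum of their degrees. The image of $C_0$ is connected and is not a point, and $x_i \notin \widetilde{X}$. So each $x_i$ lies on the image of some $\Gamma_j$. The genera of the $\Gamma_j$ add up to at most $g$. Applying Theorem \ref{projective} to each $\Gamma_j$ and summing, we obtain
    \begin{equation}
        \label{local}
        g + 2^{n+3} m \geq (2^n - n - 1)\,p.
    \end{equation}

    Let $L$ be the pullback of $K_X$ to $\cX$. The class $L - \eps E$ is nef on $\widetilde{X}$, and on $E$ it is $\eps$ times the hyperplane class. Its degree on $C_0$ equals its degree on the generic fiber, which is $c$. Hence $c \geq \eps m$, and Lemma \ref{clifford} gives
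    \begin{equation}
        \label{global}
        2g - \eps m \geq 2(n-1)(p-1).
    \end{equation}
    Multiply \eqref{local} by $\eps$ and \eqref{global} by $2^{n+3}$, and add. The terms in $m$ cancel, leaving
    \[
        (\eps + 2^{n+4})\, g \geq \eps\,(2^n - n - 1)\,p + 2^{n+4}(n-1)(p-1).
    \]
    This implies the stated bound.
\end{proof}

Finally we bound the ratio from above. Chen, Lazarsfeld and Moretti observed that complete intersections give a bound for $g_p(X)$ that is linear in $p$, and they computed its slope for surfaces \cite[Examples 1.5 and 1.7]{CLM26}. The same count gives a slope independent of $X$ in every dimension.

\begin{prop}
    \label{upper}
    Every smooth projective variety $X$ of dimension $n \geq 2$ satisfies
    \[
        \limsup_{p \to \infty} \frac{g_p(X)}{p} \leq \frac{(n-1)\,n!}{2}.
    \]
\end{prop}

\begin{proof}
    Let $A$ be a very ample divisor. Consider the family of smooth complete intersections $C$ of $n-1$ members of $|mA|$. By adjunction, their genus is
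    \[
        \frac{n-1}{2}\,(A^n)\,m^n + O(m^{n-1}).
    \]
    The Koszul complex and Kodaira vanishing show that the sections of $mA$ vanishing on $C$ are spanned by the $n-1$ equations of $C$. Hence $p_m := h^0(X, mA) - (n-1)$ general points of $C$ impose independent conditions on $H^0(X,mA)$.

    The normal bundle of $C$ is $\cO_C(mA)^{\oplus (n-1)}$. Varying the equations therefore moves these $p_m$ points in arbitrary normal directions. The points can also move along $C$, so the map to $X^{p_m}$ has surjective differential, and the family is $p_m$-connecting. To conclude, note that $p_m \sim (A^n)\,m^n/n!$, that $p_{m+1}/p_m \to 1$, and that $g_p(X)$ is non-decreasing in $p$.
\end{proof}

\begin{cor}
    \label{range}
    Let $n \geq 3$.
    \begin{enumerate}
        \item Every smooth projective $n$-fold has $\rho(X) \leq (n-1)\,n!/2$.
        \item A smooth hypersurface $X \subset \PP^{n+1}$ of degree $\delta \geq n+2$ has
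        \[
            \rho(X) \geq 2^n - n - 1 - \frac{4^{n+2}}{\delta}.
        \]
        \item For every real number $\tau$ with $n-1 \leq \tau \leq 2^n$, there is a smooth projective $n$-fold with $\kappa(X) \geq 0$ and $\tau/68 \leq \rho(X) \leq \tau$.
    \end{enumerate}
\end{cor}

\begin{proof}
    Part (1) follows from Proposition \ref{upper}. For the other two parts, recall that an ample and globally generated line bundle has Seshadri constant at least $1$ at every point \cite[\S 5.1]{Laz04}.

    In (2) we have $K_X = \cO_X(\delta - n - 2)$, so $\eps + 2^{n+4} \geq \delta$. By Theorem \ref{seshadri},
    \[
        \rho(X) \geq 2^n - n - 1 - \frac{(2^n - 2n)\,2^{n+4}}{\eps + 2^{n+4}}
        \geq 2^n - n - 1 - \frac{4^{n+2}}{\delta}.
    \]

    For (3), put $e = \lfloor \tau \rfloor - n + 1$ and $b = n + 1 + e$. Let $X$ be a double cover of $\PP^n$ branched along a smooth hypersurface of degree $2b$. Then $K_X$ is the pullback of $\cO(e)$, so $\kappa(X) \geq 0$ and $\eps \geq e$. Since $e \leq 2^n$ and $2^n - 2n \geq 2^{n-2}$, Theorem \ref{seshadri} gives
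    \[
        \rho(X) \geq n - 1 + \frac{e}{68} \geq \frac{\tau}{68}.
    \]
    By \cite[Example 1.6]{CLM26}, the preimages of rational curves of degree $d \geq n$ have genus $bd-1$ and form a $p$-connecting family with
    $p = \lfloor ((n+1)d + n - 3)/(n-1) \rfloor$. Letting $d \to \infty$, we get
    \[
        \rho(X) \leq \frac{(n-1)\,b}{n+1} \leq n - 1 + e \leq \tau. \qedhere
    \]
\end{proof}

\end{document}
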